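\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newcommand{\X}{\mathrm X}
\newcommand{\R}{\mathbb R}
\newcommand{\mm}{\mathfrak m}
\newcommand{\sfd}{\mathsf d}
\newcommand{\haus}{\mathcal H}
\newcommand{\RCD}{\mathsf{RCD}}
\newcommand{\de}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\lip}{lip}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[Regularity of isoperimetric sets: a short proof]{A short proof of the
topological regularity of isoperimetric sets in noncollapsed RCD spaces}
\author{Claude}
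\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Antonelli, Pasqualetto and Pozzetta proved that, in an $\RCD(K,N)$ space
$(\X,\sfd,\haus^N)$ whose unit balls have volume bounded away from zero, every
volume constrained minimizer of a quasi-perimeter has a bounded open
representative, whose boundary is $(N-1)$-Ahlfors regular and equals the
essential boundary. We give a short proof of this theorem and of its version in
open sets, including the Deformation Lemma on which they rest.

The point is that a ball centered at a point of density one restores a small
volume $\eta$ at a cost $o(\eta^{1-1/N})$ in perimeter, for any set of finite
perimeter. A single comparison then gives uniform density estimates, with no
need to find interior points first, and all the conclusions follow from these
estimates.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

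An isoperimetric set can be compared only with sets of the same volume. To study
its regularity one must therefore be able to give back, at a controlled cost in
perimeter, the volume lost in a local modification. On a manifold this is done
with the flow of a vector field. On $\RCD(K,N)$ spaces, Antonelli, Pasqualetto
and Pozzetta \cite{APP} did it by adding a ball. This note contains short proofs
of their three main theorems, which we restate with the original numbering. The
first one estimates the cost of a ball.

\begin{theorem}[Deformation Lemma]\label{thm:def}
Given $K\in\R$, $N<\infty$ and $R>0$, there is $L=L(K,N,R)>0$ such that in every
$\RCD(K,N)$ space $(\X,\sfd,\mm)$
\[
P(E\setminus B_r(x))\le P(E)+\frac Lr\,\mm(B_r(x)\cap E),\qquad
P(E\cup B_r(x))\le P(E)+\frac Lr\,\mm(B_r(x)\setminus E),
\]
for all sets $E$ of finite perimeter, all $x\in\X$ and all $r\in(0,R]$.
\end{theorem}

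For the Euclidean case see \cite{GMT}. The proof in \cite{APP} combines the
Laplacian comparison theorem with a Gauss--Green formula and the heat flow of
vector fields. Pasqualetto and Rajala \cite{PR} showed that this refined calculus
can be dispensed with. We include a direct proof in the same spirit, and claim no
novelty for it.

The other two theorems concern $\RCD(K,N)$ spaces $(\X,\sfd,\haus^N)$, where
$K\in\R$ and $N\ge2$ is an integer. Let $\Omega\subset\X$ be open. Let $G$ be a
function with values in $(-\infty,+\infty]$, defined on the measurable subsets of
$\Omega$ modulo null sets, with $G(\emptyset)<+\infty$. Suppose that for each open
$\widetilde\Omega\Subset\Omega$ there are $C_G>0$ and $\sigma>1-1/N$ such that
\begin{equation}\label{eq:G}
G(F)\le G(F')+C_G\,\haus^N(F\Delta F')^\sigma
\end{equation}
for all Borel sets $F,F'\subset\Omega$ with $F\Delta F'\subset\widetilde\Omega$.
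The functional $\mathscr P(F,\Omega):=P(F,\Omega)+G(F\cap\Omega)$ is called a
\emph{quasi-perimeter}.

\begin{definition}\label{def:min}
A set $E$ of locally finite perimeter with $\mathscr P(E,\Omega)<+\infty$ is a
\emph{volume constrained minimizer of $\mathscr P$ in $\Omega$} if
$\mathscr P(E,\Omega)\le\mathscr P(F,\Omega)$ whenever $F$ agrees with $E$ almost
everywhere outside a compact set $Z\subset\Omega$ and
$\haus^N(F\cap Z)=\haus^N(E\cap Z)$.
\end{definition}

We write $E^{(t)}$ for the set of points where $E$ has density $t$, and
$\partial^eE:=\X\setminus(E^{(0)}\cup E^{(1)})$. A point $x$ is \emph{interior}
(resp.\ \emph{exterior}) to $E$ if $B_r(x)\setminus E$ (resp.\ $B_r(x)\cap E$) is
null for some $r>0$. A set $S$ is \emph{$(N-1)$-Ahlfors regular} in an open set
$U$ if, for some $C,r_0>0$,
\[
C^{-1}r^{N-1}\le\haus^{N-1}(S\cap B_r(x))\le Cr^{N-1}
\qquad\text{whenever } x\in S,\ r<r_0,\ B_r(x)\Subset U.
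\]
It is \emph{locally} so in $\Omega$ if this holds for every ball $U\Subset\Omega$.

\begin{theorem}\label{thm:main}
In the above setting, let $E$ be a volume constrained minimizer of $\mathscr P$ in
$\Omega$ with $P(E,\Omega)>0$. Then $\Omega$ contains interior and exterior points
of $E$, the set $E^{(1)}\cap\Omega$ is open,
$\partial E^{(1)}\cap\Omega=\partial^eE\cap\Omega$, and $\partial E^{(1)}$ is
locally $(N-1)$-Ahlfors regular in $\Omega$.

If moreover $C_G$ and $\sigma$ do not depend on $\widetilde\Omega$ and
$\inf_{x\in\X}\haus^N(B_1(x))>0$, then $\partial E^{(1)}$ is $(N-1)$-Ahlfors
regular in $\Omega$.
\end{theorem}

\begin{theorem}\label{thm:bdd}
Let $\Omega=\X$. Suppose that $\inf_{x\in\X}\haus^N(B_1(x))>0$ and that
\eqref{eq:G} holds for all Borel sets $F,F'$, with fixed $C_G$ and $\sigma>1-1/N$.
Let $E$ have finite measure and positive perimeter, and let it minimize
$\mathscr P(\cdot,\X)$ among the sets with the same measure. Then $E^{(1)}$ is a
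bounded open set, and $\partial E^{(1)}=\partial^eE$ is $(N-1)$-Ahlfors regular
in $\X$.
\end{theorem}

The earlier proofs first produce interior and exterior points, because at such
points Theorem~\ref{thm:def} changes the volume by $\eta$ at a cost $O(\eta)$. In
\cite{APP}, which follows Gonzalez--Massari--Tamanini \cite{GMT} and Xia
\cite{Xia}, this is the longest step. It requires an almost Euclidean
isoperimetric inequality, a volume decay estimate and an iteration on nested
balls. The shortest previous route known to us is to combine \cite{PR} with the
work of Antonelli, Pasqualetto, Pozzetta and Violo \cite{APPV}, which is written
for $G=0$ and $\Omega=\X$. There, openness comes from a lemma that compares the
rates at which $\mm(B_r(x)\cap E)$ and $\mm(B_r(y)\setminus E)$ vanish, for
$x\in E^{(0)}$ and $y\in E^{(1)}$. A second argument, which uses openness, gives
density estimates on bounded sets, and boundedness is a further step.

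We remove the first stage altogether. If $y\in E^{(1)}$, then
$\eta:=\haus^N(B_\rho(y)\setminus E)$ is $o(\rho^N)$. By Theorem~\ref{thm:def},
the cost of adding $B_\rho(y)$ is therefore at most
\[
L\,\frac\eta\rho=L\Big(\frac{\eta}{\rho^N}\Big)^{1/N}\eta^{1-1/N}
=o(\eta^{1-1/N}).
\]
This uses no minimality (Lemma~\ref{lem:restore}), and an error of this size is
absorbed by the relative isoperimetric inequality, whatever its constant. So the
classical differential inequality behind density estimates
\cite[Theorem 21.11]{Maggi} applies at once to the constrained minimizer
(Proposition~\ref{prop:density}). The estimates are uniform, and openness, Ahlfors
regularity and boundedness are read off from them.

Balls centered at density points already serve to build competitors in
\cite{APPV}. The idea that a cost $o(\eta^{1-1/N})$ can replace a linear one comes
from the ``$\eps-\eps^\beta$ property'' of Cinti--Pratelli \cite{CP} and
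Pratelli--Saracco \cite{PS} in $\R^N$ with density. Our contribution is the
observation that, in noncollapsed spaces, this property follows directly from the
Deformation Lemma. The argument uses the bound $\mm(B_r(x))\le Cr^N$, so it does
not cover the collapsed spaces that \cite{APPV,PR} also treat.

\begin{remark}\label{rem:conventions}
We have made two conventions of \cite{APP} explicit, since
Theorem~\ref{thm:main} is false without them. The first is that
$\mathscr P(E,\Omega)<+\infty$. Otherwise every competitor has infinite energy as
well, and minimality says nothing. The second is that local Ahlfors regularity
refers to balls compactly contained in $\Omega$, where \cite{APP} writes
$B\subset\Omega$. Balls that reach $\partial\Omega$ are dealt with in
Remark~\ref{rem:balls}.
\end{remark}

\noindent\textbf{Organization of the paper.} Section~\ref{sec:def} recalls the
standard facts we need and proves Theorem~\ref{thm:def}. Section~\ref{sec:min}
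contains the volume restoring lemma and the density estimates, followed by the
proofs of Theorems~\ref{thm:main} and~\ref{thm:bdd}. No result of
\cite{APP,APPV,PR} is assumed.

\section{Deformation lemma}\label{sec:def}

\subsection{Preliminaries}

Let $(\X,\sfd,\mm)$ be an $\RCD(K,N)$ space with $N<\infty$. As usual $\mm$ has
full support and $\X$ is not a point. Balls are open, and $A\Subset U$ means that
$\overline A$ is a compact subset of $U$. The $\RCD$ condition is preserved when
$K$ decreases or $N$ increases, so we assume $K<0$ and $N\ge2$, and set
$\kappa:=\sqrt{-K/(N-1)}$.

\subsubsection{Perimeter}
Let $\lip f$ denote the slope of $f$. For $A$ open and $f\in L^1_{\rm loc}(A)$,
\[
|Df|(A):=\inf\Big\{\liminf_i\int_A\lip f_i\de\mm\ :\
f_i\in{\rm Lip}_{\rm loc}(A),\ f_i\to f\text{ in }L^1_{\rm loc}(A)\Big\},
\]
and $P(E,A):=|D\chi_E|(A)$, $P(E):=P(E,\X)$. From the definition, $|Df|(A)$ is
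lower semicontinuous in $L^1_{\rm loc}(A)$, we have $P(E,A)=P(\X\setminus E,A)$,
and $P(E,A)=0$ if $\chi_E$ is a.e.\ constant in $A$. If $P(E,A)<+\infty$, then
$P(E,\cdot)$ extends to a finite Borel measure on $A$; see \cite{Miranda,ADM}.

\subsubsection{Volume comparison}
The space $\X$ is proper and geodesic. Put
$V(r):=N\omega_N\int_0^r(\kappa^{-1}\sinh\kappa t)^{N-1}\de t$. The Bishop--Gromov
theorem \cite[Theorem 2.3]{Sturm} says that $\mm(B_r(x))/V(r)$ is nonincreasing in
$r$. Equivalently,
\begin{equation}\label{eq:BG}
\mm(B_r(x)\setminus B_s(x))\le\frac{\mm(B_r(x))}{V(r)}\,\big(V(r)-V(s)\big)
\qquad\text{for }0<s<r.
\end{equation}
In particular spheres are null and $\mm$ is locally doubling. Hence the Lebesgue
density theorem holds: $E^{(1)}=E$ and $E^{(0)}=\X\setminus E$ up to null sets.

\subsubsection{Laplacian comparison}
For locally Lipschitz functions, the product $\langle\nabla f,\nabla g\rangle$ is
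defined a.e., is bilinear, and satisfies the Leibniz rule, the chain rule and the
Cauchy--Schwarz inequality \cite{Gigli}. Since $\X$ supports a local
$(1,1)$-Poincar\'e inequality \cite{Rajala}, we have $|\nabla f|=\lip f$ a.e.\
\cite{Cheeger}. In particular $|\nabla\sfd_x|=1$ a.e., where
$\sfd_x:=\sfd(x,\cdot)$. The comparison theorem for $\Delta\sfd_x^2$
\cite[Corollary 5.15]{Gigli} gives
\begin{equation}\label{eq:Lap}
-\int\sfd_x\,\langle\nabla g,\nabla\sfd_x\rangle\de\mm\le L\int g\de\mm,
\qquad L=L(K,N,R):=1+(N-1)\kappa R\coth(\kappa R),
\end{equation}
for every Lipschitz function $g\ge0$ that vanishes outside $B_R(x)$.

\subsection{Main estimate}

Theorem~\ref{thm:def} is the case $A=\X$ of item (ii) below.

\begin{proposition}\label{prop:ball}
Let $A\subset\X$ be open, let $P(E,A)<+\infty$, and let $B_r(x)\Subset A$. Write
$B_s:=B_s(x)$ and $v(s):=\mm(E\cap B_s)$.
\begin{itemize}
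\item[(i)] If $v$ is differentiable at $r$, then
\begin{equation}\label{eq:cut}
P(E\setminus B_r,A)\le P(E,A)-P(E,B_r)+v'(r).
\end{equation}
\item[(ii)] If $r\le R$ and $L=L(K,N,R)$, then
$P(E\setminus B_r,A)\le P(E,A)+\frac Lr\,v(r)$ and
\begin{equation}\label{eq:add}
P(E\cup B_r,A)\le P(E,A)+\frac Lr\,\mm(B_r\setminus E).
\end{equation}
\end{itemize}
\end{proposition}

\begin{proof}
Take $f_i\in{\rm Lip}_{\rm loc}(A)$ with $f_i\to\chi_E$ in $L^1_{\rm loc}(A)$ and
$\int_A\lip f_i\de\mm\to P(E,A)$. By truncation we can assume $0\le f_i\le1$. For
$0<h<r$ set $\varphi_h:=\min\{1,(r-\sfd_x)^+/h\}$ and $T_h:=B_r\setminus B_{r-h}$.
The Leibniz inequality for slopes gives
$\lip((1-\varphi_h)f_i)\le(1-\varphi_h)\lip f_i+h^{-1}\chi_{T_h}f_i$ a.e.\ in $A$.
Hence
\[
|D((1-\varphi_h)\chi_E)|(A)\le P(E,A)+J_h,\qquad
J_h:=\limsup_i\Big(\frac1h\int_{T_h}f_i\de\mm-\int_A\varphi_h\lip f_i\de\mm\Big).
\]
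As $h\to0$ we have $(1-\varphi_h)\chi_E\to\chi_{E\setminus B_r}$ in
$L^1_{\rm loc}$, so that
\begin{equation}\label{eq:J}
P(E\setminus B_r,A)\le P(E,A)+\liminf_{h\to0}J_h.
\end{equation}

(i) Since $\varphi_h=1$ on $B_{r-h}$, the definition of perimeter gives
\[
J_h\le\frac{v(r)-v(r-h)}h-P(E,B_{r-h}),
\]
and the right-hand side tends to $v'(r)-P(E,B_r)$.

(ii) Apply \eqref{eq:Lap} to $g=\varphi_hf_i$, extended by zero outside $A$. Since
$\nabla\varphi_h=-h^{-1}\chi_{T_h}\nabla\sfd_x$, we get
\[
\frac1h\int_{T_h}\sfd_x\,f_i\de\mm
\le L\int_{B_r}f_i\de\mm+r\int_A\varphi_h\lip f_i\de\mm.
\]
On $T_h$ we have $\sfd_xf_i\ge rf_i-h$. Therefore $rJ_h\le Lv(r)+\mm(T_h)$. As
$\mm(T_h)\to0$, the first inequality follows from \eqref{eq:J}. Applied to
$\X\setminus E$, it gives \eqref{eq:add}.
\end{proof}

\section{Volume constrained minimizers}\label{sec:min}

From now on $\mm=\haus^N$, $N\ge2$ is an integer, and $\beta:=1-1/N$.

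\subsection{Volume and isoperimetric inequalities}

We need three more standard facts. First, $\mm(B_r(x))\le V(r)$, by
\cite[Corollary 2.14]{DPG} and the Bishop--Gromov theorem. Together with
\eqref{eq:BG}, this gives $b=b(K,N)$ such that
\begin{equation}\label{eq:vol}
\mm(B_r(x))\le b\,r^N,\qquad
\mm(B_r(x)\setminus B_s(x))\le b\,r^{N-1}(r-s)\qquad\text{for }0<s<r\le1.
\end{equation}

Second, for every $v_0>0$ there is $\gamma=\gamma(K,N,v_0)>0$ such that the
relative isoperimetric inequality
\begin{equation}\label{eq:iso}
\gamma\,\min\{\mm(B_r(x)\cap E),\,\mm(B_r(x)\setminus E)\}^\beta\le P(E,B_r(x))
\end{equation}
holds for all Borel sets $E$, provided $r\le1$ and $\mm(B_1(x))\ge v_0$. Indeed, by
\cite{Rajala} and \cite[Corollary 9.5 and Theorem 9.7]{HK}, on $B=B_r(x)$ one has
the Sobolev--Poincar\'e inequality
\[
\|f-f_B\|_{L^{1/\beta}(B)}\le C(K,N)\,r\,\mm(B)^{-1/N}\int_B\lip f\de\mm,
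\]
where $f_B$ is the mean of $f$ on $B$. It suffices to apply it to approximations
of $\chi_E$ and to note that $\mm(B)\ge v_0V(r)/V(1)\ge v_0\omega_Nr^N/V(1)$.

Third, let $\mu$ be a finite Borel measure on $\X$, let $Z$ be a Borel set, and
let $0<a\le a'<+\infty$. By \cite[Theorem 2.4.3]{AT},
\begin{equation}\label{eq:haus}
a\le\limsup_{r\to0}\frac{\mu(B_r(x))}{\omega_kr^k}\le a'\ \ \text{for all }x\in Z
\quad\Longrightarrow\quad
a\,\haus^k(Z)\le\mu(Z)\le2^ka'\,\haus^k(Z).
\end{equation}

\subsection{Restoring the volume at a density point}

Let $\Omega$ be open and let $E$ be any Borel set with $0<P(E,\Omega)<+\infty$.
Countably many balls $B_R(z)$ with $B_{4R}(z)\Subset\Omega$ cover $\Omega$, so one
of them satisfies $P(E,B_R(z))>0$. We fix it and put $D:=B_{4R}(z)$. Then
\begin{equation}\label{eq:D}
\mm(B_R(z)\cap E)>0,\qquad\mm(B_R(z)\setminus E)>0.
\end{equation}
The same ball $D$ serves for $\X\setminus E$.

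\begin{lemma}\label{lem:restore}
For every $\eps>0$ there is $\delta>0$ with the following property. If
$E'\subset E$, $P(E',\Omega)<+\infty$ and $\eta:=\mm(E\setminus E')\in(0,\delta)$,
then there is a ball $B\Subset D$ such that
\[
\mm(B\setminus E')=\eta,\qquad
P(E'\cup B,\Omega)\le P(E',\Omega)+\eps\,\eta^\beta.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:D} we can fix two distinct points $y_1,y_2\in E^{(1)}\cap B_R(z)$. Let
$L:=L(K,N,2R)$ and $t:=(L/\eps)\,\eta^{1/N}$. Thus $\eta$ is a fixed multiple of
$t^N$, whereas $\mm(B_t(y_j)\setminus E)=o(t^N)$ as $t\to0$, by \eqref{eq:vol}. So
there is $\delta>0$, independent of $E'$, such that $\eta<\delta$ implies
\[
2t<\sfd(y_1,y_2),\qquad\eta\le\mm(B_R(z)\setminus E),\qquad
\mm(B_t(y_j)\setminus E)\le\eta/2\quad\text{for }j=1,2.
\]
In particular $t<R$, and the two balls $B_t(y_j)$ are disjoint. One of them, say
$B_t(y)$, meets $E\setminus E'$ in measure at most $\eta/2$. Since
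$B_R(z)\subset B_{2R}(y)$, we obtain
\[
\mm(B_t(y)\setminus E')\le\eta\le\mm(B_{2R}(y)\setminus E').
\]
By continuity, $\mm(B_\rho(y)\setminus E')=\eta$ for some $\rho\in[t,2R]$. The ball
$B:=B_\rho(y)$ lies in $B_{3R}(z)\Subset D$. By \eqref{eq:add}, adding it to $E'$
increases the perimeter in $\Omega$ by at most
$L\eta/\rho\le L\eta/t=\eps\eta^\beta$.
\end{proof}

\subsection{Density estimates}

Now let $E$ be as in Theorem~\ref{thm:main}. Both $P(E,\Omega)$ and
$G(E\cap\Omega)$ are finite. Let $I$ and $O$ be the sets of interior and exterior
points of $E$. They are open and disjoint, and at this stage they might be empty.
Put $S:=\X\setminus(I\cup O)$.

Call an open set $U$ with $D\subset U\subset\Omega$ \emph{admissible} if
$v_0:=\inf_{x\in U}\mm(B_1(x))>0$ and if \eqref{eq:G} holds, with a single pair
$C_G,\sigma$, whenever $F\Delta F'\Subset U$. The function $x\mapsto\mm(B_1(x))$ is
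positive and lower semicontinuous, so the first condition holds for every bounded
$U$. Hence $B\cup D$ is admissible for every ball $B\Subset\Omega$. Under the
additional assumptions in the second part of Theorem~\ref{thm:main}, $\Omega$
itself is admissible.

If $U$ is admissible, minimality and \eqref{eq:G} give
\begin{equation}\label{eq:min}
P(E,\Omega)\le P(F,\Omega)+C_G\,\mm(E\Delta F)^\sigma
\quad\text{if }E\Delta F\Subset U\text{ and }\mm(E\setminus F)=\mm(F\setminus E).
\end{equation}
This is all that we use about minimality. Taking complements, we see that
$\X\setminus E$ satisfies \eqref{eq:min} too.

\begin{proposition}\label{prop:density}
Let $U$ be admissible. There are $c>0$ and $r_0\in(0,1)$ such that
\begin{gather}
\min\{\mm(B_r(x)\cap E),\,\mm(B_r(x)\setminus E)\}\ge c\,r^N,\label{eq:dvol}\\
c\,r^{N-1}\le P(E,B_r(x))\le2b\,r^{N-1},\label{eq:dper}
\end{gather}
whenever $x\in S$, $0<r\le r_0$ and $B_r(x)\subset U$.
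\end{proposition}

\begin{proof}
Let $\gamma$ be as in \eqref{eq:iso}. Choose $\delta$ so that
Lemma~\ref{lem:restore} holds with $\eps=\gamma/4$ for both $E$ and
$\X\setminus E$. Since $\sigma>\beta$, we can also require that
$C_G(2\eta)^\sigma\le\frac\gamma4\eta^\beta$ for $0<\eta<\delta$. Choose
$r_0\in(0,1)$ with $b\,r_0^N<\delta$.

Given $x$ and $r$ as in the statement, define for $0<s\le r$
\[
v(s):=\mm(B_s(x)\cap E),\qquad w(s):=\mm(B_s(x)\setminus E),\qquad
u(s):=\min\{v(s),w(s)\}.
\]
These functions are positive because $x\in S$. By \eqref{eq:vol} they are smaller
than $\delta$ and Lipschitz, with derivatives at most $b\,s^{N-1}$. Fix
$s\in(0,r)$ at which all three are differentiable.

Suppose first that $u(s)=v(s)$. Then $u'(s)=v'(s)$, because $v-u$ has a minimum at
$s$. The set $E':=E\setminus B_s(x)$ has finite perimeter in $\Omega$ by
\eqref{eq:cut}, and $\mm(E\setminus E')=u(s)$. Let $B$ be the ball given by
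Lemma~\ref{lem:restore}, and let $F:=E'\cup B$. Each of $E$ and $F$ is the disjoint
union of $E'$ and a set of measure $u(s)$ compactly contained in $U$. So $F$ is
allowed in \eqref{eq:min}, whether or not $B$ meets $B_s(x)$, and
$\mm(E\Delta F)\le2u(s)$. Using \eqref{eq:min}, Lemma~\ref{lem:restore} and
\eqref{eq:cut} in turn, we find
\begin{align*}
P(E,\Omega)&\le P(F,\Omega)+\frac\gamma4\,u(s)^\beta
\le P(E',\Omega)+\frac\gamma2\,u(s)^\beta\\
&\le P(E,\Omega)-P(E,B_s(x))+u'(s)+\frac\gamma2\,u(s)^\beta.
\end{align*}
If instead $u(s)=w(s)$, the same argument applied to $\X\setminus E$ gives the same
inequality. Cancelling $P(E,\Omega)$ and recalling \eqref{eq:iso}, we conclude that
\[
\gamma\,u(s)^\beta\le P(E,B_s(x))\le u'(s)+\frac\gamma2\,u(s)^\beta
\qquad\text{for a.e.\ }s\in(0,r).
\]

Hence $u'\ge\frac\gamma2u^\beta$ a.e. Since $u>0$, the function $u^{1/N}$ is
locally Lipschitz on $(0,r]$, with derivative at least $\gamma/(2N)$. Thus
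$u(r)\ge(\gamma r/(2N))^N$. This proves \eqref{eq:dvol} and, by \eqref{eq:iso}, the
lower bound in \eqref{eq:dper}. Finally,
$P(E,B_s(x))\le2u'(s)\le2b\,s^{N-1}$ for a.e.\ $s<r$, and letting $s\uparrow r$
gives the upper bound.
\end{proof}

\subsection{Open representatives and Ahlfors regularity}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Clearly $I\subset E^{(1)}$ and $O\subset E^{(0)}$. As $I$ and $O$ are open, neither
meets $\partial E^{(1)}$. Every ball centered in $S$ meets both $E^{(1)}$ and
$E^{(0)}$, by the density theorem. Therefore $S=\partial E^{(1)}$.

Each $x\in S\cap\Omega$ lies in an admissible set, so \eqref{eq:dvol} and
\eqref{eq:vol} show that $x\in\partial^eE$. Within $\Omega$, each member of the
partition $(I,O,S)$ is thus contained in the corresponding member of the partition
$(E^{(1)},E^{(0)},\partial^eE)$. It follows that
\[
E^{(1)}\cap\Omega=I\cap\Omega,\qquad E^{(0)}\cap\Omega=O\cap\Omega,\qquad
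\partial^eE\cap\Omega=\partial E^{(1)}\cap\Omega.
\]
The first two sets are open, and they are nonempty by \eqref{eq:D}.

Let $U$ be admissible. Since $P(E,I)=P(E,O)=0$, the finite measure
$\mu:=P(E,\cdot\cap\Omega)$ is concentrated on $S$. By \eqref{eq:dper}, the
hypothesis of \eqref{eq:haus} holds on $S\cap U$ with $k=N-1$ and fixed $a,a'$. So
there is $C\ge1$ such that
\[
C^{-1}P(E,B_r(x))\le\haus^{N-1}(S\cap B_r(x))\le C\,P(E,B_r(x))
\qquad\text{for all }B_r(x)\subset U.
\]
By \eqref{eq:dper} again, $S$ is $(N-1)$-Ahlfors regular in $U$. The choice
$U=B\cup D$, for a ball $B\Subset\Omega$, gives the local statement. The choice
$U=\Omega$ gives the global one.
\end{proof}

\begin{remark}[Balls that reach $\partial\Omega$]\label{rem:balls}
If $C_G$ and $\sigma$ do not depend on $\widetilde\Omega$, then $B\cup D$ is
admissible for every ball $B\subset\Omega$, so $\partial E^{(1)}$ is Ahlfors regular
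in all such balls. Without this uniformity the conclusion can fail. Let $\Omega$ be
the unit ball of $\R^N$. For $j\ge1$ let $x_j:=(1-2^{-j})e_1$ and $r_j:=2^{-j-2}$,
so that the balls $B_{r_j}(x_j)\Subset\Omega$ are disjoint. Take
$\zeta\in C_c^\infty(B_2(0);\R^N)$ with $|\zeta|\le1$ and $\zeta(y)=y$ for $|y|=1$,
and set
\[
E:=\bigcup_jB_{r_j^2}(x_j),\qquad
\xi(y):=\sum_j\zeta\Big(\frac{y-x_j}{r_j^2}\Big),\qquad
G(F):=-\int_F\operatorname{div}\xi\de y.
\]
Since $\operatorname{div}\xi\in L^1(\Omega)\cap L^\infty_{\rm loc}(\Omega)$,
condition \eqref{eq:G} holds with $\sigma=1$. By the divergence theorem,
$\mathscr P(F,\Omega)\ge0=\mathscr P(E,\Omega)$ for all $F$. However,
$\haus^{N-1}(\partial E^{(1)}\cap B_{r_j}(x_j))=o(r_j^{N-1})$, so
$\partial E^{(1)}$ is not Ahlfors regular in the ball $B=\Omega$.
\end{remark}

\subsection{Bounded representatives}

\begin{proof}[Proof of Theorem~\ref{thm:bdd}]
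Since $P(E)>0$ and $\mm(E)<+\infty$, we have $0<\mm(E)<\mm(\X)$. So some ball has
the same measure as $E$. That ball has finite quasi-perimeter, by
Theorem~\ref{thm:def} and \eqref{eq:G} applied with the empty set. Hence
$\mathscr P(E,\X)<+\infty$, and $E$ is a minimizer in $\Omega=\X$ in the sense of
Definition~\ref{def:min}. Theorem~\ref{thm:main} now gives every assertion except
boundedness.

Let $v_0,c,r_0$ be the constants of the admissible set $U=\X$, and let
$x\in E^{(1)}=I$. If $B_1(x)$ contains a point of $S$, then \eqref{eq:dvol} at that
point gives $\mm(E\cap B_2(x))\ge c\,r_0^N$. Otherwise the connected set $B_1(x)$
lies in $I\cup O$, hence in $I$, and then $\mm(E\cap B_1(x))\ge v_0$. In both cases
\[
\mm(E\cap B_2(x))\ge\min\{c\,r_0^N,v_0\}>0.
\]
Since $\mm(E)<+\infty$, the left-hand side tends to zero as $\sfd(x,z)\to+\infty$.
Therefore $E^{(1)}$ is bounded.
\end{proof}

\end{document}
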